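\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}

\title{Regularizing (Hyper-)Clique Detection by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to make a hypergraph regular without changing whether it has a $k$-clique? Fischer, K\"unnemann, Red\v{z}i\'c and Stie\ss{} (ICALP 2025) reduced $k$-clique detection in $h$-uniform hypergraphs to $k$-partite instances in which all sets of $h-1$ vertices from different parts have the same degree, increasing the number of vertices by only a constant factor. Their proof takes a signed product with a template hypergraph built on a group of dimension $\binom kh$.

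We give a direct proof of their theorem, including its counting version. Each vertex receives one residue modulo a prime, and each edge is defined by one linear equation. Adding up the equations of a clique cancels the residues and shows that no edge of the input is missing. The argument also lowers the blow-up in the number of vertices from $k\,h^{\binom kh}$ to at most $2k\binom kh$.
\end{abstract}

\section{Introduction}

Reductions are often easier to analyze when all degrees in the source instance are equal. It is therefore useful to have a \emph{regularization}, that is, a reduction from a problem to its own regular instances. A textbook example is the $W[1]$-hardness of $k$-Clique in regular graphs~\cite{Cai08,Cygan15}. That reduction may square the number of vertices, so it does not preserve the exponent of the running time. This note gives a short regularization that preserves the exponent, for graphs and hypergraphs alike.

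\subsection{Regularizing (Hyper-)clique Detection}

\paragraph{Hyperclique Detection.}
For $2\le h<k$, the \emph{$(k,h)$-Hyperclique} problem asks whether an $h$-uniform hypergraph on $n$ vertices has $k$ vertices of which any $h$ form an edge. For $h=2$, matrix multiplication has long been known to beat exhaustive search~\cite{NP85}. For $h\ge3$, time $n^{k-o(1)}$ was conjectured to be necessary~\cite{LVW18}, but recent preprints refute this conjecture~\cite{ALPPW26,CIMY26,Fischer26}. The following theorem of Fischer, K\"unnemann, Red\v{z}i\'c and Stie\ss{} is unconditional and is unaffected by these results. It says that regular instances attain the true exponent, whatever its value. Here \emph{regular} means that, for each $s<h$, all sets of $s$ vertices from different parts lie in equally many edges.

\begin{theorem}[Hyperclique Regularization~\cite{FKRS25}, Informal]\label{thm:informal}
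For every $h\ge2$, an $f(k)\cdot n^{g(k)}$-time algorithm for $(k,h)$-Hyperclique on regular $k$-partite hypergraphs yields an $f'(k)\cdot n^{g(k)}$-time algorithm on all $k$-partite hypergraphs, and conversely.
\end{theorem}

\paragraph{The Previous Proof.}
The only proof we know is the original one~\cite[Section~3]{FKRS25}. It defines a \emph{signed product} of the input with a \emph{template hypergraph}, pairing the edges of the input with the positive edges of the template and the non-edges with its negative edges. The positive and negative edges must form regular hypergraphs of the same degree, there must be a positive $k$-clique, and no $(h+1)$-clique may use a negative edge. Such a template is then constructed from $k$ copies of $(\mathbb Z/h\mathbb Z)^{\binom kh}$, with a separate coordinate to rule out the negative edges on each set of $h$ parts.

\paragraph{Our Approach.}
We rule out all missing edges at once, by counting them. The case $k=4$, $h=3$ already shows the whole argument. Let $\delta(u,v,w)$ be $0$ if $\{u,v,w\}$ is an edge of the input, and $1$ otherwise. The $i$-th part of the new hypergraph consists of all pairs $(v_i,x_i)$ of an input vertex $v_i$ and a \emph{label} $x_i\in\F_5$. Three pairs from different parts form an edge if they satisfy the corresponding equation below:
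\[
\begin{array}{rrrrcl}
-2x_1 & {}+x_2 & {}+x_3 &         & = & \delta(v_1,v_2,v_3),\\
      & -2x_2  & {}+x_3 & {}+x_4  & = & \delta(v_2,v_3,v_4),\\
x_1   &        & {}-2x_3& {}+x_4  & = & \delta(v_1,v_3,v_4),\\
x_1   & {}+x_2 &        & {}-2x_4 & = & \delta(v_1,v_2,v_4).
\end{array}
\]
Each equation can be solved uniquely for any of its three labels, whatever its right-hand side, so the new hypergraph is regular. A clique of the input remains a clique when all labels are $0$. Conversely, a clique of the new hypergraph satisfies all four equations. Their left-hand sides sum to zero, so the number of missing edges among $v_1,\dots,v_4$ is a multiple of $5$. As it is at most $4$, it is zero.

For general $k$ and $h$, only the numbers $-2$ and $5$ change. We need no template lemma, no vector labels and no analysis of smaller cliques. The output is also smaller: for fixed $h$, the blow-up is polynomial in $k$ instead of exponential. For $h=3$ we get $20n$ vertices instead of $324n$ when $k=4$, and $55n$ instead of $295245n$ when $k=5$.

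\paragraph{Technical Remarks.}
Three ingredients come from~\cite{FKRS25}: attaching labels to vertices, using the non-edges to even out the degrees, and deriving regularity from the unique solvability of an equation. Our hypergraph can in fact be written as a signed product in their sense. What differs is how false cliques are excluded. In~\cite{FKRS25} all labels have coefficient $1$. With a scalar right-hand side $\delta$, this fails for every modulus, because the labels $1,0,\dots,0$ turn an isolated vertex and a $(k-1)$-clique into a $k$-clique. We instead choose the coefficients of each label to sum to zero.

Such cancellation is a classical device. It appears in Tseitin's parity formulas~\cite{Tseitin68} and in reweighting by vertex potentials~\cite{Johnson77}, which has also been used in fine-grained reductions from Exact Triangle~\cite{VX20}. For triangles, our construction is a voltage graph lift~\cite{GT87}.

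\subsection{Applications and Outlook}

The regularization is applied in~\cite{FKRS25} to Boolean constraint optimization and to induced $4$-cycle detection. We do not revisit those reductions. They start from regular instances of constant density, and our construction supplies such instances. Since our coefficients depend on the partition, the question from~\cite{FKRS25} about regularizing non-partite hypergraphs is not addressed here.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\binom{[k]}h$ for the family of its $h$-element subsets. For a tuple $(v_i)$ and an index set $S$, let $v_S=(v_i)_{i\in S}$. For a prime $p$, let $\F_p$ be the field of residues modulo $p$.

In an \emph{$h$-uniform hypergraph} $G=(V,E)$, each edge is a set of exactly $h$ vertices. We put $|G|=|V|+|E|$. A \emph{$k$-clique} is a set of $k$ vertices all of whose $h$-element subsets are edges, and $C_k(G)$ denotes the number of $k$-cliques.

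A hypergraph is \emph{$k$-partite} if its vertices are divided into $k$ parts and every edge meets every part at most once. As in~\cite{FKRS25}, it is then \emph{$(s,\lambda)$-regular} if any $s$ vertices from $s$ different parts lie together in exactly $\lambda$ edges. We call it \emph{regular} if its parts have equal size and, for each $1\le s<h$, it is $(s,\lambda_s)$-regular for some $\lambda_s$.

Running times refer to the word RAM, and $\bigO(\cdot)$ hides computable factors depending on $h$ and $k$. The only outside result we use is Bertrand's postulate: for every integer $m\ge1$ there is a prime $p$ with $m<p\le 2m$. It is needed only for the explicit bound on the blow-up.

\section{Making Hypergraphs Regular by Cancellation}

Our goal is the following form of~\cite[Theorem~3.1]{FKRS25}, with explicit degrees and a smaller blow-up.

\begin{theorem}\label{thm:main}
Let $2\le h<k$ be constants and let $p$ be the least prime greater than $\binom kh$. For every $h$-uniform hypergraph $G$ on $n$ vertices, there is a $k$-partite $h$-uniform hypergraph $G'$ with these properties:
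\begin{enumerate}
\item For each $1\le s<h$, it is $(s,\lambda_s)$-regular with $\lambda_s=\binom{k-s}{h-s}\,n^{h-s}\,p^{h-s-1}$.
\item It has a $k$-clique if and only if $G$ has one.
\item Each part has $pn$ vertices, so $|V(G')|=kp\cdot n\le 2k\binom kh\cdot n$.
\item A deterministic algorithm builds it from $G$ in time $\bigO(|G'|)$.
\end{enumerate}
\end{theorem}

From it we obtain the formal version of Theorem~\ref{thm:informal}.

\begin{theorem}\label{thm:detection}
Let $h\ge2$, and let $g$ be computable with $g(k)\ge h$. Consider three classes of $h$-uniform hypergraphs: all of them, the $k$-partite ones, and the regular $k$-partite ones. If $k$-cliques can be detected on one of these classes in time $f(k)\cdot n^{g(k)}$ for a computable $f$, then they can be detected on all three in time $f'(k)\cdot n^{g(k)}$ for a computable $f'$.
\end{theorem}

We first define $G'$ and then determine its degrees and its cliques. Throughout, $S$ ranges over $\binom{[k]}h$.

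\begin{construction}\label{con:main}
Each $i\in[k]$ lies in $D=\binom{k-1}{h-1}$ of the sets $S$. Put $a_{i,S}=1-D$ for one of these sets, and $a_{i,S}=1$ for the other $D-1$. Since $2\le D\le\binom kh<p$, we have in $\F_p$
\begin{equation}\label{eq:coefficients}
a_{i,S}\neq0\quad\text{whenever } i\in S,
\qquad\text{and}\qquad
\sum_{S\ni i}a_{i,S}=0\quad\text{for every } i\in[k].
\end{equation}
Let $G=(V,E)$. For $u_1,\dots,u_h\in V$, not necessarily distinct, let $\delta(u_1,\dots,u_h)$ be $0$ if $\{u_1,\dots,u_h\}\in E$, and $1$ otherwise.

The $i$-th part of $G'$ is $\{i\}\times V\times\F_p$. For each $S$, a set $\{(i,v_i,x_i): i\in S\}$ is an edge of $G'$ if and only if
\begin{equation}\label{eq:edge}
\sum_{i\in S}a_{i,S}\,x_i=\delta(v_S)\qquad\text{in }\F_p.
\end{equation}
\end{construction}

The first property in~\eqref{eq:coefficients} gives regularity.

\begin{lemma}[Degrees]\label{lem:degrees}
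For $0\le s<h$, any $s$ vertices from different parts of $G'$ lie together in exactly $\binom{k-s}{h-s}\,n^{h-s}\,p^{h-s-1}$ edges.
\end{lemma}

\begin{proof}
To extend the given vertices to an edge, choose its set of parts $S$ in $\binom{k-s}{h-s}$ ways, and the remaining $v_i$ in $n^{h-s}$ ways. Then~\eqref{eq:edge} is a linear equation with nonzero coefficients in the remaining $h-s\ge1$ labels $x_i$, so it has $p^{h-s-1}$ solutions.
\end{proof}

The second property controls the cliques. Let $Z$ be the set of all $x\in\F_p^k$ for which the left-hand side of~\eqref{eq:edge} vanishes for every $S$. This set contains the zero vector and does not depend on $G$.

\begin{lemma}[Cliques]\label{lem:cliques}
The vertices $(1,v_1,x_1),\dots,(k,v_k,x_k)$ form a clique in $G'$ if and only if $\{v_1,\dots,v_k\}$ is a $k$-clique in $G$ and $x\in Z$.
\end{lemma}

\begin{proof}
If $\{v_1,\dots,v_k\}$ is a $k$-clique and $x\in Z$, then~\eqref{eq:edge} reads $0=0$ for every $S$.

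Conversely, suppose that~\eqref{eq:edge} holds for every $S$. Adding these equations gives
\[
\sum_S\delta(v_S)\;=\;\sum_{i=1}^k x_i\sum_{S\ni i}a_{i,S}\;=\;0\qquad\text{in }\F_p.
\]
The sum on the left has $\binom kh<p$ terms, each $0$ or $1$, so all of them are $0$. Thus $\{v_i:i\in S\}\in E$ for every $S$, and $x\in Z$ by~\eqref{eq:edge}. Finally, the $v_i$ are distinct, because any two indices lie in a common $S$ and an edge has $h$ distinct vertices.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G'$ from Construction~\ref{con:main}. Property~1 is Lemma~\ref{lem:degrees}. A $k$-clique of $G'$ has one vertex in each part, so Property~2 follows from Lemma~\ref{lem:cliques} and $0\in Z$. Property~3 holds by construction and Bertrand's postulate. For Property~4, tabulate $\delta$ and test~\eqref{eq:edge} for each of the $\binom kh(pn)^h$ possible edges. This takes time $\bigO(n^h)$, and $G'$ has at least $n^h$ edges by Lemma~\ref{lem:degrees} with $s=0$.
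\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detection}]
The three classes are nested, so it suffices to turn an algorithm for regular $k$-partite hypergraphs into one for arbitrary hypergraphs. Given $G$, build $G'$ and run the algorithm on it. By Theorem~\ref{thm:main}, this gives the correct answer in time $\bigO(n^h)+f(k)\,(kpn)^{g(k)}$. Since $g(k)\ge h$, this is at most $f'(k)\cdot n^{g(k)}$ for a computable $f'$.
\end{proof}

The same reduction gives the counting equivalence of~\cite{FKRS25}.

\begin{theorem}\label{thm:counting}
Theorem~\ref{thm:detection} also holds for counting $k$-cliques.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cliques}, the $k$-cliques of $G'$ correspond bijectively to pairs of an ordered $k$-clique of $G$ and an element of $Z$. Hence
\[
C_k(G')=k!\cdot|Z|\cdot C_k(G).
\]
We compute $|Z|\ge1$ by trying all $p^k$ vectors, and recover $C_k(G)$ from $C_k(G')$ by one division.
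\end{proof}

\end{document}
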